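\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
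\DeclareMathOperator{\SO}{SO}

\title[Reconstruction with Missing Data]{Algebra and Combinatorics of Reconstruction with Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which patterns of missing observations allow cameras and world points to be recovered from generic images.
For projective cameras that share four reference points, which is the setting of Carlsson--Weinshall duality, we answer this question for every visibility graph.
We characterize both finite and unique reconstruction by packings of spanning trees, and we express the number of reconstructions in terms of mixed volumes.
This classifies all minimal problems in this setting, for any number of cameras and points; the prime ones have full symmetric Galois groups.
For Euclidean cameras without reference points, we show in contrast that deciding finiteness is equivalent to identity testing for symbolic determinants.
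\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A pinhole camera is a $3\times 4$ matrix $A$ of rank three. It sends a world point $q\in\PP^3$ to the image point $p\sim Aq$ in $\PP^2$.
In the \emph{full reconstruction problem}, or structure-from-motion, both the cameras $A_1,\ldots,A_m$ and the points $q_1,\ldots,q_n$ are unknown, and we must solve
\begin{equation}\label{eq:sfm}
A_iq_j\sim p_{ij}
\end{equation}
up to a change of world coordinates.
In a real scene each camera sees only some of the points.
The pairs $(i,j)$ for which $p_{ij}$ is available are the edges of a bipartite \emph{visibility graph} $G$.
Three questions about $G$ precede any algorithm.
Do the images of a generic scene have finitely many reconstructions?
Is the reconstruction unique?
If it is not, how many are there?

With complete visibility the answers are classical.
Seven points in two views have three reconstructions~\cite{HZ}, and so do six points in three views~\cite{Quan}.
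Carlsson and Weinshall~\cite{CW} explained this coincidence. Once four \emph{reference points} seen by all cameras are used to fix coordinates, cameras and points play symmetric roles.

Much less is known when data are missing.
Kahl, Heyden, and Quan~\cite{KHQ} found that eight points in three views, with a different point missing from each view, have $11$ reconstructions, and they catalogued small minimal problems.
Oskarsson, {\AA}str\"om, and Overgaard~\cite{OAO} set out to classify all problems with missing data, mainly for one-dimensional cameras, and singled out the \emph{prime} problems from which the others are built.
The classifications in algebraic vision~\cite{KK} assume either complete visibility~\cite{PLMP,KAK} or three views~\cite{PL1P}.
The theory of viewing graphs~\cite{TOP} allows any number of cameras, but its data are entire fundamental matrices.
Arbitrary visibility graphs are understood when all views share a reference \emph{plane}. The problem is then linear~\cite{RC}, and it is governed by Whiteley's theorem on parallel drawings~\cite{Whiteley}.

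Connelly, Duff, and Loucks-Tavitas~\cite{CDL} recast Carlsson--Weinshall duality as a rational quotient, and built from it a reduced version of the atlas of Agarwal et al.~\cite{atlas}.
They proposed using this reduced atlas on further open questions, and carrying out a parallel study of Euclidean cameras.
We take up both proposals for the three questions above.

\subsection{Results and Organization}\label{subsec:results}

In Section~\ref{sec:setup} we state our first two main results.
They concern projective cameras that see four generic reference points, and an otherwise arbitrary visibility graph $G$.
The reference points are not counted as vertices, and $2G$ denotes $G$ with every edge doubled.
\begin{enumerate}
\item Theorem~\ref{thm:dimension} computes the dimension of the set of reconstructions. This set is finite exactly when $2G$ contains three edge-disjoint spanning trees.
\item Theorem~\ref{thm:unique} shows that the reconstruction is unique exactly when this remains true after any one edge of $2G$ is deleted.
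\end{enumerate}
Both conditions can be tested in deterministic polynomial time.
They are the counterparts, for this nonlinear reconstruction problem, of the theorems of Laman and of Jackson and Jord\'an in rigidity theory.
Example~\ref{ex:three} shows that counting parameters no longer decides finiteness when there are only three reference points.

Section~\ref{sec:proof} proves Theorem~\ref{thm:dimension} and the sufficiency half of Theorem~\ref{thm:unique} from a single lemma about stresses.
Section~\ref{sec:count} rests on a second observation: a prime reconstruction problem is a generic sparse polynomial system with one root known in advance.
This leads to Theorem~\ref{thm:count}, a formula for the number of reconstructions of every graph for which that number is finite.
It also gives the Galois groups of the prime problems, and completes the proof of Theorem~\ref{thm:unique}.
The numbers $3$ and $11$ above turn out to be the first terms of a sequence $2^{m+1}-5$.

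Section~\ref{sec:euclid} treats Euclidean cameras without reference points.
Theorem~\ref{thm:euclid} shows that deciding finiteness is polynomial-time equivalent to deciding whether a symbolic determinant is nonzero.
An analogue of Theorem~\ref{thm:dimension} for these cameras would therefore imply new circuit lower bounds.
Section~\ref{sec:conclusion} lists some questions that remain open.

\subsection{Notation and conventions}\label{subsec:notation}

We work over $\CC$, and all counts include complex solutions.
We write $E_1,\ldots,E_4$ for the coordinate points of $\PP^3$, and $T\subset\PP^3$ for the torus of points with no zero coordinate. Its identity is $\one=[1:1:1:1]$.
Products $x*y$ and quotients $x/y$ of points or vectors are taken coordinatewise.
Projection from $\one$ is the map
\[
\pi:\PP^3\dashrightarrow\PP(\CC^4/\CC\one)=\PP^2,\qquad x\mapsto[x_1-x_4:x_2-x_4:x_3-x_4].
\]
For $x\neq\one$, the line through $\one$ and $x$ is denoted $L(x)$.

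A \emph{digraph} $G=(V,\cE)$ has no loops or repeated edges, but it may have opposite edges.
The subgraph induced on $B\subset V$ is $G[B]$.
For a partition $\cP$ of $V$, we write $\cE(\cP)$ for the set of edges joining different parts.
These are the edges of a directed multigraph $G/\cP$ whose vertices are the parts.
The rank $\rk_G(F)$ of a set of edges $F$ is the size of a largest subset that is a forest, ignoring directions.

\section{Reconstruction vs Rigidity}\label{sec:setup}

Let $G=(V,\cE)$ be a visibility graph with $m\ge1$ cameras and $n\ge1$ points. We direct each edge from its camera to its point.
Until Section~\ref{sec:euclid}, every camera also sees four reference points that are not in $V$.
A \emph{reconstruction} of given images is a choice of cameras, points, and reference points producing those images, taken up to $\PGL_4$.

We recall the normalization of~\cite{CW} and~\cite[\S3]{CDL}.
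In a generic scene, we may choose coordinates so that the reference points are $E_1,\ldots,E_4$ and their images in every view are $\pi(E_1),\ldots,\pi(E_4)$.
Each camera then has the reduced form $q\mapsto\pi(q/c)$, where $c\in T$ is its center.
The remaining changes of world coordinates form the group $T$.
A scene is thus a point $z\in T^V/T$, where $z_v$ is the position of the world point or camera center $v$.

\begin{definition}\label{def:image}
Let $G=(V,\cE)$ be any digraph. For an edge $e=(u,v)$, put $x_e=z_v/z_u$. The \emph{imaging map} of $G$ is
\[
\Phi_G:T^V/T\dashrightarrow(\PP^2)^{\cE},\qquad z\mapsto(\pi(x_e))_{e\in\cE}.
\]
The closure of its image is the \emph{reduced image variety} $\Rho^G_\pp$.
We write $\dof(G)$ for the dimension of a generic fiber of $\Phi_G$. When $\dof(G)=0$, we write $N(G)$ for the cardinality of such a fiber.
\end{definition}

For a complete bipartite graph, $\Rho^G_\pp$ is the bottom node of the reduced atlas. The other visibility graphs give its coordinate projections.
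Carlsson--Weinshall duality is the substitution $z\mapsto\one/z$, which reverses every edge.
Digraphs that are not bipartite, in which a camera may see the center of another, will be needed in the proofs.

We first check that the normalization loses no reconstructions.

\begin{proposition}\label{prop:all}
Let $G$ be a visibility graph with $\dof(G)=0$. Then every reconstruction of a generic point of $\Rho^G_\pp$ lies in $T^V/T$. Hence there are exactly $N(G)$ reconstructions.
\end{proposition}

\begin{proof}
We have $\dim\Rho^G_\pp=3|V|-3$. It suffices to show that the images of all other scenes form a set of dimension at most $3|V|-4$.

If the reference points are not coplanar, we may normalize as above, and all centers lie in $T$.
The normalized scenes with some world point outside $T$ form a set of dimension $3|V|-1$. The group $T$ acts freely on this set and preserves images, which gives the bound.

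Now suppose the reference points are coplanar. No three are collinear, since no three of their images are.
We may therefore place them at the points $[\pi(E_k):0]$, and then every camera has the form $[\,I\mid b\,]$.
These scenes form an irreducible variety of dimension $3|V|$. Translations and dilations preserve their images and have generic orbits of dimension four.
\end{proof}

The classical analogue of our problem is to recover points from some of their pairwise distances.
For comparison, we collect the main combinatorial results on that problem in the plane, together with the tree-packing theorem that we will use.

\begin{theorem}\label{thm:omnibus}
Let $G$ be a graph with at least two vertices.
\begin{enumerate}
\item \cite{PG,Laman} A generic planar realization of $G$ is determined up to finitely many choices by its edge lengths if and only if $G$ has a spanning subgraph with $2|V|-3$ edges in which any $k\ge2$ vertices span at most $2k-3$ edges.
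\item \cite{Connelly,JJ} For $|V|\ge4$, it is determined uniquely if and only if $G$ is $3$-connected and satisfies (1) after the deletion of any one edge.
\item \cite{NW,Tutte} A multigraph contains $d$ edge-disjoint spanning trees if and only if every partition of its vertices into $k$ parts is crossed by at least $d(k-1)$ edges.
\end{enumerate}
\end{theorem}

In our problem each vertex has three parameters, and each edge imposes two conditions.
Moving the parts of a partition $\cP$ by independent elements of $T$ changes no image within a part. This suggests the count
\begin{equation}\label{eq:delta}
\delta_G(\cP)=3(|\cP|-1)-2|\cE(\cP)|.
\end{equation}
We omit the subscript when the graph is clear.
Our main results say that these counts are the only obstructions to finiteness and to uniqueness.

\begin{theorem}\label{thm:dimension}
For every digraph $G$,
\[
\dof(G)=\max_{\cP}\delta(\cP),
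\]
where $\cP$ ranges over the partitions of $V$.
In particular, generic images with visibility graph $G$ have finitely many reconstructions if and only if $2G$ contains three edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}\label{thm:unique}
For every visibility graph $G$, the following are equivalent.
\begin{enumerate}
\item The images of a generic scene have exactly one reconstruction.
\item $\delta(\cP)<0$ for every partition $\cP$ of $V$ with at least two parts.
\item $2G$ contains three edge-disjoint spanning trees, and still does after any one of its edges is deleted.
\end{enumerate}
\end{theorem}

The statements about trees are translations of the inequalities by Theorem~\ref{thm:omnibus}(3). They can be tested in polynomial time by matroid partition~\cite{Edmonds65}.
Since real scenes are Zariski dense, condition (2) also guarantees uniqueness for generic real scenes.

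Conditions of the same shape govern generic body--bar frameworks~\cite{Tay,CJW}.
Those results do not apply here, because each of their edges carries its own free parameters, whereas all of our constraints are determined by the vertices.

\begin{definition}\label{def:tight}
A multigraph is \emph{sparse} if any $k\ge1$ vertices span at most $\tfrac32(k-1)$ edges.
It is \emph{tight} if, in addition, equality holds for the whole vertex set.
A tight multigraph with at least two vertices is \emph{prime} if equality holds for no other set of two or more vertices.
\end{definition}

We will often use that if $\cP$ refines $\cQ$, and $\cP|_B$ is the induced partition of a part $B\in\cQ$, then
\begin{equation}\label{eq:additive}
\delta_G(\cP)=\delta_G(\cQ)+\sum_{B\in\cQ}\delta_{G[B]}(\cP|_B).
\end{equation}
As usual, $G$ is called a \emph{minimal problem} if $\Phi_G$ is dominant and generically finite.

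\begin{corollary}\label{cor:minimal}
A visibility graph is a minimal problem if and only if it is tight.
Every $3$-edge-connected visibility graph has a unique reconstruction.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dimension}, minimality means that $\delta$ vanishes on the partition into singletons and is nowhere positive. By~\eqref{eq:additive}, this is tightness.
If $G$ is $3$-edge-connected and $|\cP|\ge2$, then $2|\cE(\cP)|\ge3|\cP|$, so Theorem~\ref{thm:unique} applies.
\end{proof}

The number $3$ is best possible, since a cycle of length at least four has $\dof>0$.
The following example shows that the number of reference points cannot be lowered either.

\begin{example}\label{ex:three}
With only three reference points, a normalized camera has five parameters and the remaining group has dimension six.
The natural count is then $2|\cE'|\le5m'+3n'-6$ for every subgraph with $m'\ge2$ cameras, $n'$ points, and edge set $\cE'$, with equality for the whole graph.

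Arrange five cameras in a cycle. Let one consecutive pair share three points and each other consecutive pair share four, with every point seen exactly twice.
This graph satisfies the count.
Nevertheless, it has infinitely many reconstructions.
Place the reference points at infinity, so that the cameras are $D_i[\,I\mid-c_i\,]$ with $D_i$ diagonal.
Up to translation, the pentagons in $\CC^3$ with sides parallel to those of $c_1\cdots c_5$ form a two-dimensional family, and only one dimension is due to dilation.
Move each world point by the dilation and translation that carries its two cameras to their new positions. No image changes.
\end{example}

\section{Proof of Theorem~\ref{thm:dimension}}\label{sec:proof}

\subsection{Proof outline and preliminary facts}\label{subsec:outline}

Given two scenes with the same images, we group together the vertices that are moved by the same element of $T$.
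We show that the edges between the groups impose independent conditions.
Applied to two scenes in a positive-dimensional fiber, this bounds $\dof(G)$.
Applied to two scenes in a finite fiber, it produces a partition that violates condition (2) of Theorem~\ref{thm:unique}.

For a partition $\cP$ of the vertices of a digraph $G$, define
\begin{equation}\label{eq:psi}
\Psi_\cP:T^V/T\dashrightarrow(\PP^2)^{\cE(\cP)}\times\prod_{B\in\cP}T^B/T.
\end{equation}
This map records $\pi(x_e)$ for each $e\in\cE(\cP)$, and the restriction of $z$ to each part.
The dimension of its source minus that of its target is $\delta(\cP)$.
The map $\Phi_G$ factors through $\Psi_\cP$, and the two agree when $\cP$ consists of singletons.

Distinct edges $e,f$ give a surjective homomorphism $z\mapsto x_e/x_f$ onto $T$.
By this and generic smoothness, there is a dense open set $\Omega\subset T^V/T$ whose points $z$ have the following properties.
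\begin{enumerate}
\item[(G1)] We have $x_e\neq\one$ for every edge $e$. For distinct edges $e,f$, the four coordinates of $x_e/x_f$ are distinct.
\item[(G2)] For every $\cP$, the point $\Psi_\cP(z)$ is smooth on the closure $Z_\cP$ of the image of $\Psi_\cP$, and the differential at $z$ maps onto the tangent space of $Z_\cP$.
\end{enumerate}

\subsection{Stresses}\label{subsec:stress}

The next proof starts from R.~Connelly's observation~\cite{Connelly} that generic frameworks with the same edge lengths have the same equilibrium stresses.
In our setting, this yields a second equilibrium condition that is incompatible with the first.

\begin{lemma}\label{lem:key}
Let $z,z'\in\Omega$ satisfy $\Phi_G(z)=\Phi_G(z')$, and let $\cP$ be the partition of $V$ into the level sets of $v\mapsto z'_v/z_v$. Then $\Psi_\cP(z)=\Psi_\cP(z')$, and $\Psi_\cP$ is dominant.
\end{lemma}

\begin{proof}
The first claim holds by the choice of $\cP$.
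For $e\in\cE(\cP)$, the points $x_e$ and $x'_e$ are distinct and have the same image under $\pi$.
We may therefore choose representatives in $\CC^4$ with
\begin{equation}\label{eq:shift}
x'_e=x_e+t_e\one,\qquad t_e\neq0.
\end{equation}
These two vectors have the same class in $\CC^4/\CC\one$. We use this class to identify the cotangent space of $\PP^2$ at $\pi(x_e)$ with the plane
\[
W_e=\{\beta\in\CC^4\mid\beta\cdot\one=\beta\cdot x_e=0\}.
\]

Write a tangent vector at $z$ as $\dot z_v=\xi_v*z_v$ with $\xi_v\in\CC^4/\CC\one$.
For $e=(u,v)$, the pullback of $\beta\in W_e$ takes the value $(\beta*x_e)\cdot(\xi_v-\xi_u)$ on this vector.
The second component of $\Psi_\cP$ is a submersion, and its kernel consists of the $\xi$ that are constant on parts.
Hence the conormal space of $Z_\cP$ at $\Psi_\cP(z)$ projects isomorphically onto the space of tuples $(\beta_e)\in\prod_{e\in\cE(\cP)}W_e$ with
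\begin{equation}\label{eq:equilibrium}
\sum_e\sigma_{B,e}\,\beta_e*x_e=0\qquad\text{for all }B\in\cP.
\end{equation}
Here $\sigma_{B,e}$ is $1$ if $e$ enters $B$, is $-1$ if $e$ leaves $B$, and is $0$ otherwise.
We call such a tuple a \emph{stress}. We must show that every stress is zero.

The same conormal space can be computed at $z'$, so every stress also satisfies~\eqref{eq:equilibrium} with $x'_e$ in place of $x_e$.
Subtracting and using~\eqref{eq:shift}, we obtain
\begin{equation}\label{eq:second}
\sum_e\sigma_{B,e}\,t_e\beta_e=0\qquad\text{for all }B\in\cP.
\end{equation}

Suppose that $\beta$ is a nonzero stress whose support $F\subset\cE(\cP)$ is minimal, and that $F$ meets $k$ parts.
By minimality, a stress supported in $F$ is determined by its value on any one edge of $F$. These stresses thus form a space of dimension at most two.
On the other hand, the left sides of~\eqref{eq:equilibrium} are orthogonal to $\one$ and sum to zero, so they impose at most $3(k-1)$ conditions on the $2|F|$ unknowns.
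It follows that
\[
2|F|\le3(k-1)+2<3k.
\]
Some one of the $k$ parts therefore meets at most two edges of $F$. By~\eqref{eq:equilibrium} it meets exactly two, say $e$ and $f$.
Eliminating $\beta_f$ between~\eqref{eq:equilibrium} and~\eqref{eq:second} at this part gives
\[
\beta_e*(t_fx_e-t_ex_f)=0.
\]
Since $\beta_e\ne0$ and $\beta_e\cdot\one=0$, at least two coordinates of $\beta_e$ are nonzero.
The corresponding coordinates of $x_e/x_f$ are then equal, which contradicts (G1).
\end{proof}

\subsection{Completing the proof}\label{subsec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Since $\Phi_G$ factors through $\Psi_\cP$, we have $\dof(G)\ge\delta(\cP)$ for every $\cP$.

Conversely, fix $z\in\Omega$, and let $C$ be an irreducible component of the fiber of $\Phi_G|_\Omega$ over $\Phi_G(z)$. By (G2), it has dimension $\dof(G)$.
Lemma~\ref{lem:key} associates a partition to each $z'\in C$, and some partition $\cP$ occurs for a dense set of $z'$.
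Then $\Psi_\cP$ is constant on $C$, and it is dominant.
By (G2), its fibers in $\Omega$ have dimension $\delta(\cP)$. Hence $\dof(G)\le\delta(\cP)$.

The last assertion follows from Proposition~\ref{prop:all} and Theorem~\ref{thm:omnibus}(3).
\end{proof}

The same lemma gives the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:unique}.

\begin{proposition}\label{prop:sufficient}
If a digraph $G$ satisfies $\delta(\cP)<0$ for every $\cP$ with at least two parts, then $\dof(G)=0$ and $N(G)=1$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:dimension} gives $\dof(G)=0$. The complement of $\Omega$ therefore does not dominate $\Rho^G_\pp$, so a generic fiber lies in $\Omega$.
If that fiber had two points, Lemma~\ref{lem:key} would give a partition with at least two parts for which $\Psi_\cP$ is dominant. This forces $\delta(\cP)\ge0$.
\end{proof}

\section{Counting reconstructions}\label{sec:count}

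\subsection{Prime factors}\label{subsec:factors}

Suppose that $\dof(G)=0$, and call a partition \emph{critical} if $\delta(\cP)=0$.
Choose a critical partition $\cP_0$ with as many parts as possible.
Then choose a maximal chain of successively coarser critical partitions
\begin{equation}\label{eq:chain}
\cP_0,\ \cP_1,\ \ldots,\ \cP_r=\{V\}.
\end{equation}

\begin{lemma}\label{lem:chain}
For each $B\in\cP_0$, the graph $G[B]$ satisfies the hypothesis of Proposition~\ref{prop:sufficient}.
Each $\cP_s$ with $s\ge1$ arises by merging a single set of parts of $\cP_{s-1}$, and this set induces a prime subgraph $H_s$ of $G/\cP_{s-1}$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:additive} and the inequality $\delta_G\le0$.
A nontrivial partition of $B$ with $\delta_{G[B]}\ge0$ would refine $\cP_0$ to a critical partition with more parts. This proves the first claim.

Merging $k$ parts of a critical partition, which span $l$ edges of the quotient, gives a partition with $\delta=2l-3(k-1)$.
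Hence the quotient is sparse, and the new partition is critical exactly when the merged set induces a tight subgraph.
Now apply~\eqref{eq:additive} to $\cP_{s-1}$ and $\cP_s$. The terms of the sum are nonnegative and add up to zero, so every merged set is tight.
By maximality of the chain, only one set is merged, and it is prime.
\end{proof}

We put $\varepsilon_s=1$ if, in each part that is a vertex of $H_s$, all edges of $H_s$ meeting that part have the same endpoint in $G$.
In this case $H_s$ is a subgraph of $G$ itself. Otherwise we put $\varepsilon_s=0$.

Let $H$ be a prime digraph with vertex set $U$.
The character lattice of $T^U/T$ consists of the tuples in $(\ZZ^3)^U$ with sum zero.
For an edge $e=(u,v)$ and $k=1,2,3$, let $\chi_{e,k}$ be the tuple with the $k$th unit vector in position $v$, its negative in position $u$, and zeros elsewhere.
Let $\Delta_e$ be the tetrahedron with vertices $0,\chi_{e,1},\chi_{e,2},\chi_{e,3}$.
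Listing each $\Delta_e$ twice gives $3(|U|-1)$ polytopes in a lattice of that rank.
We write $\MV(H)$ for their lattice mixed volume.

\begin{theorem}\label{thm:count}
Let $G$ be a visibility graph with $\dof(G)=0$. Then
\begin{equation}\label{eq:count}
N(G)=\prod_{s=1}^r\bigl(\MV(H_s)-\varepsilon_s\bigr),
\end{equation}
and every factor is at least $2$.
If $G$ is prime, then $N(G)=\MV(G)-1$, and the Galois group of the reconstruction problem is the full symmetric group on the $N(G)$ solutions.
\end{theorem}

This completes the proof of Theorem~\ref{thm:unique}.
Indeed, suppose that condition (2) fails. Then either $\dof(G)>0$, or $\cP_0$ has at least two parts. In the second case $r\ge1$, and so $N(G)\ge2$.

\subsection{Sparse systems with a known root}\label{subsec:sparse}

We need two results on sparse systems.

\begin{theorem}\label{thm:sparse}
Let $S_1,\ldots,S_d\subset\ZZ^d$ be finite sets containing $0$, and consider generic Laurent polynomials with these supports.
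\begin{enumerate}
\item \cite{Bernstein} Their number of common roots in $(\CC^*)^d$ is the lattice mixed volume of the convex hulls of the $S_i$. It is positive if any $j$ of the sets span a space of dimension at least $j$~\cite[\S5.1]{Schneider}.
\item \cite{Esterov} Suppose that the sets together generate $\ZZ^d$, and that any $j$ of them span a space of dimension greater than $j$ when $0<j<d$. Then the monodromy group of the roots is the full symmetric group.
\end{enumerate}
\end{theorem}

Let $H$ be prime. Summing the inequalities of Definition~\ref{def:tight} over connected components gives
\begin{equation}\label{eq:rank}
2|F|<3\rk_H(F)\qquad\text{for every nonempty proper set of edges }F.
\end{equation}
A similar summation shows that $H$ is connected and has no cut vertex. It has at least three vertices, so it is $2$-connected.
By connectedness and~\eqref{eq:rank}, the vertex sets of the tetrahedra $\Delta_e$, each listed twice, satisfy all hypotheses of Theorem~\ref{thm:sparse}.

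\begin{proposition}\label{prop:prime}
Let $G$ be a digraph, and let $\cP$ be a partition such that $H=G/\cP$ is prime and $\Psi_\cP$ is dominant.
Define $\varepsilon\in\{0,1\}$ as above.
Then $\Psi_\cP$ has degree $\MV(H)-\varepsilon$.
If $\cP$ consists of singletons, its monodromy group is the full symmetric group.
\end{proposition}

\begin{proof}
For $g\in T^\cP/T$ and an edge $e$ of $H$ from $B$ to $B'$, write $g_e=g_{B'}/g_B$.
Consider the incidence variety and its projection
\[
I=\{(g,(L_e))\mid g_e\in L_e\text{ for all }e\},\qquad\rho:I\to\Gr(\PP^1,\PP^3)^{\cE(\cP)}.
\]
For a generic line $L_e$, the condition $g_e\in L_e$ consists of two generic equations supported on the vertices of $\Delta_e$.
By Theorem~\ref{thm:sparse}, the map $\rho$ is dominant of degree $\MV(H)$, with full symmetric monodromy.

The torus $T^\cP/T$ acts on $I$, and $\rho$ is equivariant.
Translating $g$ to the identity identifies $I$ with $(T^\cP/T)\times\Lambda$, where $\Lambda\cong(\PP^2)^{\cE(\cP)}$ is the set of tuples of lines through $\one$.
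So a generic point of $I$ is a translate of a generic point of $\Lambda$.
Consequently the fiber of $\rho$ over a generic point of $\Lambda$ still has $\MV(H)$ points.
The monodromy group over $\Lambda$ equals that of the pullback of $\rho$ to $I$. This is the stabilizer of the known root $g=\one$.

Now fix a generic $z$.
The fiber of $\Psi_\cP$ through $z$ consists of the scenes $g*z$ with $g_e*x_e\in L(x_e)\setminus\{\one\}$ for all $e\in\cE(\cP)$. Equivalently,
\begin{equation}\label{eq:fiber}
g_e\in L(\one/x_e)\quad\text{and}\quad g_e*x_e\neq\one\qquad\text{for all }e\in\cE(\cP).
\end{equation}
The tuple of lines $L(\one/x_e)$ is the first component of $\Psi_\cP(\one/z)$. By dominance, it is a generic point of $\Lambda$.
Hence exactly $\MV(H)$ elements $g$ satisfy the first condition in~\eqref{eq:fiber}. We must show that exactly $\varepsilon$ of them violate the second.

Suppose that, for generic $z$, some root $g$ has $g_e*x_e=\one$ precisely for $e$ in a given nonempty set $F\subset\cE(\cP)$.
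Let $\Psi^F$ be $\Psi_\cP$ with the coordinates indexed by $F$ omitted. It dominates a variety of dimension $3(|V|-1)-2|F|$.
We have $\Psi^F(g*z)=\Psi^F(z)$, and $g*z$ lies in the subtorus where $x_e=\one$ for all $e\in F$.
This subtorus has codimension $3\rk_G(F)$, and it must also dominate the target of $\Psi^F$. Thus
\[
3\rk_H(F)\le3\rk_G(F)\le2|F|.
\]
By~\eqref{eq:rank}, the set $F$ consists of all edges of $H$, and then $\rk_G(F)=\rk_H(F)$.
This equality says that $F$ has the same cycle space in $G$ as in $H$, so every cycle of $H$ is a cycle of $G$.
Since $H$ is $2$-connected, any two of its edges at a part lie on a common cycle. They therefore have the same endpoint in that part, and $\varepsilon=1$.
Conversely, if $\varepsilon=1$, there is exactly one $g$ with $g_e*x_e=\one$ for all $e$, and it is a root.

Finally, suppose $\cP$ consists of singletons. Translating by $z$ shows that a generic fiber of $\Phi_G$ is a fiber of $\rho$ over $\Lambda$ with the root $\one$ removed. This gives the claim on monodromy.
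\end{proof}

It remains to show that a prime problem never has a unique solution.
We use some classical facts, for which see~\cite[\S\S2 and 4]{Dolgachev}.
The quadrics through $E_1,\ldots,E_4,\one$ map $\PP^3$ birationally onto the \emph{Segre cubic} in $\PP^4$.
Exactly six lines of this cubic pass through the image of a generic point $t$.
They are the images of the five lines joining $t$ to a base point, and of the twisted cubic through $t$ and all five base points.

\begin{lemma}\label{lem:segre}
Every prime visibility graph $H$ has $N(H)\ge2$.
\end{lemma}

\begin{proof}
The graph $H$ is $2$-connected and has average degree less than three, so it has a vertex $v$ of degree two.
By duality we may assume that $v$ is a point, seen by cameras $a$ and $b$.
Let $H'=H-v$. By Theorem~\ref{thm:dimension} and~\eqref{eq:additive}, we have $\dof(H')=1$.
Take a generic scene $z$ for $H'$. Let $C$ be the component through $z$ of its fiber, and let $\xi$ span the tangent space of $C$ at $z$, in the coordinates of Lemma~\ref{lem:key}.
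Then $\xi_a\neq\xi_b$, since otherwise putting $\xi_v=\xi_a$ would contradict $\dof(H)=0$.
So $t=z_b/z_a$ is not constant on $C$.

Represent the two images of $v$ by vectors $y,y'\in\CC^3$, viewed in $\CC^4$ with last coordinate zero.
The corresponding rays meet if and only if
\[
\det[\,\one\mid y\mid t\mid t*y'\,]=y^\top M(t)\,y'=0.
\]
Here $M(t)$ is the reduced fundamental matrix of~\cite{CW}. Its diagonal is zero, and its $(k,l)$ entry is $\pm t_l(t_j-t_4)$ when $\{j,k,l\}=\{1,2,3\}$.
These entries span the quadrics through $E_1,\ldots,E_4,\one$.
Thus $M$ maps $C$ to a curve $D$ on the Segre cubic, passing through a generic point.

We claim that $D$ is not a line.
If it were, it would be one of the six lines above.
The twisted cubic is parametrized by $s\mapsto\one/(\one/t+s\one)$, so the direction of $\xi_b-\xi_a$ in $\CC^4/\CC\one$ would be one of
\[
E_1,\ E_2,\ E_3,\ E_4,\qquad\one/t,\qquad t.
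\]
This direction is a rational function of $z$, so the same alternative would hold identically.
The function commutes with permutations of the four coordinates, which rules out the constants $E_k$.
The last two alternatives say that $\xi$ is also tangent to the fiber for the digraph $H''$ obtained from $H'$ by adding the edge $(a,b)$ or the edge $(b,a)$, respectively.
But $\dof(H'')=0$ by Theorem~\ref{thm:dimension}.
Indeed, a partition separating $a$ from $b$ has $\delta_{H''}=\delta_{H'}-2<0$. Any other partition extends to $H$ with the same value of $\delta$, by placing $v$ in the part containing $a$ and $b$.
This proves the claim.

The hyperplanes $y^\top My'=0$ have no common point. Their incidence variety with $D$ is reduced, because its fibers over $D$ are reduced divisors of bidegree $(1,1)$.
A generic such hyperplane therefore meets $D$ in $\deg D\ge2$ distinct points, each of which comes from a point of $C$.
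At each of these points the two rays meet.
They do not meet at a camera center, since the image of one center in the other camera traces at most a curve along $C$, while $y$ and $y'$ are generic.
So a Zariski dense set of images for $H$ has at least two reconstructions, and Proposition~\ref{prop:all} gives $N(H)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For a critical partition $\cP$, the map $\Psi_\cP$ is generically finite between varieties of equal dimension, and hence dominant.
The map $\Phi_G$ is $\Psi_{\cP_0}$ followed by the product of an identity map with the maps $\Phi_{G[B]}$ for $B\in\cP_0$.
The latter are birational onto their images, by Lemma~\ref{lem:chain} and Proposition~\ref{prop:sufficient}. So $N(G)=\deg\Psi_{\cP_0}$.

Let $W$ be the new part of $\cP_s$.
Then $\Psi_{\cP_{s-1}}$ is $\Psi_{\cP_s}$ followed by the product of an identity map with the map~\eqref{eq:psi} for $G[W]$ and $\cP_{s-1}|_W$.
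This last map must be dominant, so it has degree $\MV(H_s)-\varepsilon_s$ by Proposition~\ref{prop:prime}.
Since $\Psi_{\cP_r}$ is the identity, we obtain~\eqref{eq:count}.

Each $H_s$ is sparse, so it has no parallel edges and is a digraph in its own right.
Theorem~\ref{thm:dimension} shows that $\Phi_{H_s}$ is dominant and generically finite. Proposition~\ref{prop:prime} then gives $\MV(H_s)=N(H_s)+1\ge2$.
This bounds the factors with $\varepsilon_s=0$.
If $\varepsilon_s=1$, then $H_s$ is a visibility graph, and its factor is $N(H_s)\ge2$ by Lemma~\ref{lem:segre}.
The statements about prime $G$ are the case of Proposition~\ref{prop:prime} in which $\cP$ consists of singletons.
\end{proof}

\begin{example}\label{ex:ring}
Arrange $m\ge2$ cameras in a ring, indexed by $\ZZ/m$.
Besides the reference points, let one point be seen by all cameras, and for each $i$ let one point be seen only by cameras $i$ and $i+1$.
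We check in Appendix~\ref{app:proofs} that this graph is prime, with mixed volume $2^{m+1}-4$.
It is therefore a minimal problem with
\[
N=2^{m+1}-5
\]
solutions.
For $m=2$ we recover the three solutions of the seven-point problem, and for $m=3$ the eleven solutions of Kahl, Heyden, and Quan~\cite{KHQ}.
By Theorem~\ref{thm:count}, their problem has Galois group $S_{11}$, and no ring with $m\ge3$ is solvable by radicals.
\end{example}

\section{Euclidean cameras}\label{sec:euclid}

A \emph{Euclidean camera} sends $q\in\CC^3$ to $[R(q-c)]\in\PP^2$, where $R\in\SO_3$ and $c\in\CC^3$.
In this section there are no reference points.
Images are unchanged by the seven-dimensional group of similarities.
We call a visibility graph with $m,n\ge2$ \emph{Euclidean-finite} if the generic fiber of its imaging map has dimension seven, so that it consists of finitely many orbits.

\emph{Edmonds' problem}~\cite{Edmonds67} asks whether a square matrix of integer affine-linear forms in variables $x_1,\ldots,x_r$ has nonzero determinant.

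\begin{theorem}\label{thm:euclid}
Deciding whether a visibility graph is Euclidean-finite is equivalent to Edmonds' problem under deterministic polynomial-time reductions.
\end{theorem}

\begin{remark}\label{rem:KI}
In Theorem~\ref{thm:dimension}, a single partition certifies that a graph has infinitely many reconstructions.
By Theorem~\ref{thm:euclid}, efficiently checkable certificates of any kind for Euclidean cameras would certify the vanishing of symbolic determinants.
Kabanets and Impagliazzo~\cite{KI} showed that this would imply either $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or that the permanent has no arithmetic formulas of polynomial size.
\end{remark}

The proof is infinitesimal.
A \emph{flex} of a generic scene is an element of the kernel of the differential of the imaging map.
It assigns velocities $\dot q_j,\dot c_i$ to the points and centers, and an angular velocity $w_i$ to each camera, such that
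\begin{equation}\label{eq:flex}
\dot q_j-\dot c_i-w_i\times(q_j-c_i)=\lambda_{ij}(q_j-c_i)
\end{equation}
on every edge, for some scalars $\lambda_{ij}$.
A \emph{motion} is a vector field $y\mapsto\tau+w\times y+sy$ on $\CC^3$. Each motion defines a flex in which all $w_i$ equal $w$.
By generic smoothness, a graph is Euclidean-finite exactly when every flex is a motion.

Given a set $S$ of cameras and points, we form a \emph{body} containing $S$ as follows.
Add two new cameras and five new points seen by both.
Let both new cameras see every point of $S$, and let every camera of $S$ see three of the new points.
The five-point problem~\cite{Nister}, triangulation, and the perspective three-point problem~\cite{Grunert} each have finitely many solutions. So the flexes of a body are exactly the motions.

A flex of a union of bodies is therefore a choice of one motion for each body, subject to two rules.
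Motions agree at a shared point. At a shared camera, they agree at its center and have the same $w$.
We fix one body $O$, the \emph{ground}, and consider only flexes in which its motion is zero.
The ground contains pairs of points $a_l,b_l$, and we put $u_l=b_l-a_l$.

\begin{lemma}\label{lem:links}
Each of the following conditions on the motions of two bodies $X,Y$ can be imposed by adding a bounded number of bodies:
\begin{enumerate}
\item $w_X=w_Y$;
\item $s_X=s_Y$;
\item $u_l\cdot\tau_X=u_l\cdot\tau_Y$, provided the motions of $X$ and $Y$ are translations.
\end{enumerate}
More precisely, the old motions extend to the new bodies if and only if the condition holds, and the extension is then unique.
\end{lemma}

\begin{proof}
In each case, the new shared vertices are added to the sets $S$ of the bodies that contain them.

(1) Join $X$ to $Y$ by a chain with three intermediate bodies, in which consecutive bodies share one new camera.
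At a camera with center $c$, the two motions differ by an arbitrary multiple of the field $y\mapsto y-c$.
For four generic centers, these fields are a basis of the motions with $w=0$.

(2) Use a chain with five intermediate bodies, in which consecutive bodies share two new points.
A motion vanishing at two generic points is a multiple of the rotation about the line through them.
The rotations about six generic lines are a basis of the motions with $s=0$, because the Pl\"ucker quadric spans $\PP^5$.

(3) Use a chain $X,B_1,B_2,Y$ in which consecutive bodies share single new points $y_0,y_1,y_2$.
For $i=1,2$, add a body $B_i'$ containing $a_l$ and $b_l$.
Apply (1) to $B_i$ and $B_i'$, and apply (2) to $B_i$ and $O$.
The body $B_i'$ is free to rotate about the line through $a_l$ and $b_l$. So the conditions on $B_i$ are $s=0$ and $w=\theta_iu_l$, with $\theta_i$ arbitrary.
The chain closes up exactly when
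\[
\tau_Y-\tau_X=\theta_1\,u_l\times(y_1-y_0)+\theta_2\,u_l\times(y_2-y_1).
\]
The two cross products are a basis of $u_l^\perp$.
\end{proof}

The same direction $u_l$ can be used in (3) any number of times. This is how a generic scene produces a matrix with repeated variables.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
The system~\eqref{eq:flex} is linear in the velocities and the $\lambda_{ij}$, with coefficients that are affine-linear in the coordinates of the scene.
We remove the motions by setting $\dot c_1$, $w_1$, and the first coordinate of $\dot q_1$ to zero.
The graph is Euclidean-finite exactly when the resulting matrix has full column rank.
This fails if there are fewer rows than columns. Otherwise, appending columns of new variables to make the matrix square gives an instance of Edmonds' problem.

Conversely, let $K(x_1,\ldots,x_r)$ be an instance of size $d\times d$.
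Take a ground with $r+4$ directions $u_l$.
Choose linear coordinates $\alpha,\beta,\gamma$ on the space of translations so that the forms $\tau\mapsto u_l\cdot\tau$ are proportional to
\[
\alpha,\quad\beta,\quad\gamma,\quad\alpha+\beta+\gamma,\quad\alpha+x_1\beta+x_1'\gamma,\quad\ldots,\quad\alpha+x_r\beta+x_r'\gamma.
\]
Since the scene is generic, so is the point $(x_1,\ldots,x_r)\in\CC^r$.

A \emph{slider} is a body tied to the ground, by Lemma~\ref{lem:links}, so that $w=0$, $s=0$, and $\gamma=0$. Its motion is a pair $(\alpha,\beta)$.
Between two sliders, or a slider and the ground, we can impose equality of $\alpha$, of $\beta$, or of $\alpha+\kappa\beta$ for any $\kappa\in\{1,x_1,\ldots,x_r\}$.
A \emph{register} is a slider with $\beta=0$, and its \emph{value} is $\alpha$. The ground serves as a register of value zero.

Given registers with values $f$ and $h$, we add three sliders in turn.
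The conditions $\alpha=0$ and $\alpha+\beta=h$ give the first the motion $(0,h)$.
The conditions $\alpha=f$ and $\beta=h$ give the second the motion $(f,h)$.
The third is a register with the same $\alpha+\kappa\beta$ as the second, so its value is $f+\kappa h$.
All three motions are uniquely determined, and no condition is placed on $f$ or $h$.

Start with $d$ registers of values $f_1,\ldots,f_d$.
Write each row of $Kf=0$ as an equality between two sums with nonnegative integer coefficients.
Compute both sums by the operation above, using repeated doubling for the integers, and equate the two resulting registers.
This graph is constructed in polynomial time, and its flexes that vanish on the ground form a space isomorphic to $\ker K(x_1,\ldots,x_r)$.
It is thus Euclidean-finite if and only if $\det K$ is not identically zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the reduced atlas, the dimension, uniqueness, and number of generic reconstructions can all be read from the visibility graph.
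For Euclidean cameras without reference points, even finiteness encodes arbitrary symbolic determinants.

Several questions remain.
Our positive results require four common points. Example~\ref{ex:three} shows that a theorem for three would need obstructions of a new kind, and it would be interesting to find them.
The same question arises for Euclidean cameras with a known vertical direction.
When Theorem~\ref{thm:unique} gives several complex reconstructions, we have not shown that two of them are real for some open set of real scenes.
Finally, one may ask for a combinatorial rule computing $\MV(H)$, and whether the seven-point problem and its dual are the only prime visibility graphs that are solvable by radicals.

\appendix
\section{Miscellaneous Proofs}\label{app:proofs}

We verify the two facts used in Example~\ref{ex:ring}.

\begin{proof}[The ring is prime]
The ring has $2m+1$ vertices and $3m$ edges, so equality holds in Definition~\ref{def:tight}.
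A connected subgraph with $l$ edges and cycle rank $b$ satisfies the strict inequality exactly when $l>3b$. We check this for proper subgraphs with $b\ge1$.
Suppose that the subgraph contains $s$ edges at the central point, and $r$ of the paths of length two around the rim. Then $l\ge2r+s$.
If $r<m$, then $b\le\min(r,s-1)$.
If $r=m$, then $s<m$ and $b=\max(s,1)$.
In both cases $l>3b$.
\end{proof}

\begin{proof}[The ring has mixed volume $2^{m+1}-4$]
We count the roots of the system $g_e\in L_e$ for generic lines.
Normalize $g$ to be $\one$ at the central point, and let $a_i$ be the inverse of $g$ at camera $i$.
Each $a_i$ lies on a generic line, so $(a_i)\in(\PP^1)^m$.
The $i$th rim point $q$ must satisfy $a_i*q\in L$ and $a_{i+1}*q\in L'$, for two further generic lines with Pl\"ucker coordinates $P$ and $P'$.
Such a point exists if and only if
\begin{equation}\label{eq:rim}
\sum_{J\subset\{1,2,3,4\},\ |J|=2}c_{i,J}\prod_{k\in J}a_{i,k}\prod_{k\notin J}a_{i+1,k}=0,\qquad c_{i,J}=\pm P_{J^c}P'_J.
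\end{equation}
It is then unique, because $L'$ is not a torus translate of $L$.
It lies in $T$, because the tuples of lines admitting a solution with a rim point outside $T$ form a set of smaller dimension.

The coefficients $c_{i,J}$ are generic.
Indeed, the Pl\"ucker relation only confines the three products $P_JP_{J^c}$ to a line in $\PP^2$, and coordinatewise products of two points of this line are dense in $\PP^2$.
So~\eqref{eq:rim} is a generic member of a linear system of bidegree $(2,2)$. Its base points are the four points $a_{i,k}=a_{i+1,k}=0$.
The B\'ezout number is the coefficient of $h_1\cdots h_m$ in $\prod_i(2h_i+2h_{i+1})$, which is $2^{m+1}$.

Stratify $(\PP^1)^m$ by the set of equations that are at a base point.
If this set is empty, Bertini's theorem shows that the solutions are simple and have all $a_i\in T$.
If it has $j$ elements with $0<j<m$, then at least $j+1$ of the $a_i$ are confined to finite sets. The other $m-j$ equations then have no common zero on the stratum.
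If it contains every equation, we get four solutions, one for each $k$.
At each of them the linear part of~\eqref{eq:rim} is a generic combination of $a_{i,k}$ and $a_{i+1,k}$, so the solution is simple.
Subtracting these four leaves $2^{m+1}-4$ roots.
\end{proof}

\end{document}
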